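\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gross--Pitaevskii equation with localized pumping]{Global attractor and steady condensates for the Gross--Pitaevskii equation with localized pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing Gross--Pitaevskii equation with loss and localized gain, coupled to a rate equation for a reservoir, in dimensions one to three. The system contains the Wouters--Carusotto model of exciton-polariton condensates and the damped driven cubic Schr\"odinger equation with a damping that changes sign. The gain amplifies the kinetic energy, so the energy law alone allows exponential growth.

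For localized pumps of arbitrary size and shape, we prove global well-posedness, a bound on the energy which is eventually independent of the data, and the existence of a compact global attractor of finite fractal dimension. No saturation of the gain is needed. We also construct exponentially localized steady states whenever the empty state is linearly unstable and no mode is exactly at threshold, without any smallness or symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following Gross--Pitaevskii equation with gain and loss, coupled to a rate equation, on $\R^d$ with $1\le d\le3$:
\begin{equation}\label{eq:sys}
\begin{cases}
i\partial_tu+\Delta u=(V+\lambda n+|u|^2)u+i(n+b-\gamma-\sigma|u|^2)u+f,\\
\partial_tn=P-(\beta+\kappa|u|^2)n,\\
(u,n)(0)=(u_0,n_0).
\end{cases}
\end{equation}
The complex function $u$ describes a condensate, and $n\geq0$ is the density of a reservoir fed by a pump $P(x)$. The constants satisfy
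$$
\gamma,\beta,\kappa>0,\qquad \sigma\ge0,\qquad \lambda\in\R .
$$
The potential $V(x)$ and the additional gain $b(x)$ are real, and $f(x)$ is a complex driving force. With $Y:=H^1\cap L^\infty$ and $\Omega_R:=\{|x|>R\}$, our assumption is
\begin{equation}\label{eq:ass}
\begin{gathered}
V,b\in W^{1,\infty},\qquad 0\le P\in Y,\qquad f\in H^1,\\
\|V\|_{W^{1,\infty}(\Omega_R)}+\|b\|_{W^{1,\infty}(\Omega_R)}+\|P\|_{L^\infty(\Omega_R)}\to0\quad\text{as }R\to\infty .
\end{gathered}
\end{equation}
We work in the complete metric space
$$
\mathcal H:=\{(u,n)\in H^1\times Y:\ n\ge0\},\qquad \|(u,n)\|:=\|u\|_{H^1}+\|n\|_Y .
$$
Neither the mass nor the energy,
$$
M:=\int|u|^2\,dx,\qquad E:=\int|\nabla u|^2+\frac12|u|^4\,dx,
$$
is conserved or monotone. We ask whether they stay bounded, and whether the pump can sustain a steady condensate.

Three special cases explain our interest in these questions. For $b=f=0$ and $\sigma=0$, \eqref{eq:sys} is the model of Wouters and Carusotto \cite{WC}, the standard mean-field description of exciton-polariton condensates under incoherent pumping \cite{CC}. Its physical dimension is $d=2$. Antonelli, Markowich, Obermeyer, Sierra and Sparber \cite{AMOSS} proved global existence on the one-dimensional torus with a constant pump, and described the long-time behavior of spatially homogeneous solutions. Rough data were then treated by M\"oller and Sierra \cite{MS}. We know of no global well-posedness result for this system in dimension two, and of no uniform energy bound for a localized pump of arbitrary strength. Localized steady states and vortices have been computed numerically, see for instance \cite{Os}.

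For $P=n=f=0$ and $\sigma>0$, one obtains the complex Gross--Pitaevskii equation of Keeling and Berloff \cite{KB}. In a harmonic trap, its steady states were studied numerically in \cite{SKMW}, and were constructed by Hajaiej, Ibrahim and Masmoudi \cite{HIM} when gain and loss are multiplied by a small parameter.

For $P=n=0$ and $\sigma=0$, \eqref{eq:sys} is the driven Schr\"odinger equation with damping coefficient $\gamma-b(x)$. When this coefficient is a positive constant, global attractors have been studied since the work of Ghidaglia \cite{Gh}; see \cite{XW}, and \cite{La,GM} for the whole space. For variable non-negative damping, linear or nonlinear, and no driving force, Lafontaine and Shakarov \cite{LS1,LS2} obtained uniform energy bounds from a Morawetz identity. All these results start from a bound on the mass, which comes from the sign of the damping.

Here the net gain $n+b-\gamma$ may be positive and arbitrarily large on an arbitrarily large ball. This raises the following difficulties.
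\begin{enumerate}
\item \emph{Amplification of the energy.} The derivative of $E$ contains $2\int(n+b)|\nabla u|^2$, which has the same order as the dissipation and may have a larger coefficient. Saturation of the gain depends on $|u|^2$, so it has little effect on waves of small amplitude and high frequency.
\item \emph{No a priori bound on the mass.} If $\sigma=0$ and $b>\gamma$ somewhere, even the mass law gives only an exponential bound.
\item \emph{No diffusion in the reservoir.} The energy law involves $\nabla n$, and the rate equation does not regularize $n$.
\item \emph{No variational structure.} Steady states solve a non-self-adjoint elliptic equation whose frequency is one of the unknowns.
\end{enumerate}

Our first result shows that the system is nevertheless dissipative, with finite-dimensional long-time dynamics. Solutions are understood in the class of Proposition \ref{prop:lwp}.

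\begin{thm}\label{thm:main}
Assume \eqref{eq:ass}. Then \eqref{eq:sys} is globally well-posed in $\mathcal H$ for positive times. The associated semigroup $S(t)$ has the following properties.
\begin{enumerate}
\item There is $R_*>0$, depending only on the coefficients, such that for every bounded set $\mathcal B\subset\mathcal H$ and all sufficiently large $t$,
$$
\sup_{U\in\mathcal B}\|S(t)U\|\le R_* .
$$
\item There is a global attractor, that is, a compact set $\mathcal A\subset\mathcal H$ such that $S(t)\mathcal A=\mathcal A$ for all $t\ge0$ and, for every bounded set $\mathcal B\subset\mathcal H$,
$$
\sup_{U\in\mathcal B}\operatorname{dist}(S(t)U,\mathcal A)\to0\quad\text{as }t\to+\infty .
$$
The fractal (upper box-counting) dimension of $\mathcal A$ in $\mathcal H$ is finite.
\end{enumerate}
\end{thm}

When $f=0$, the system has the empty state $(0,P/\beta)$. The first equation, linearized at this state, reads $\partial_tu=-iHu-\gamma u$, where
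$$
H:=-\Delta+V+ib+(\lambda+i)\frac P\beta,\qquad D(H)=H^2 .
$$
The potential is a relatively compact perturbation of $-\Delta$, so the spectrum of $H$ in $\{\Im z>0\}$ consists of isolated eigenvalues. The empty state has an exponentially growing mode exactly when
$$
\gamma<\gamma_*:=\sup\{\Im z:\ z\in\operatorname{Spec}H\}.
$$
Our second result produces a condensate in this regime, arbitrarily far from the threshold. It allows discontinuous coefficients.

\begin{thm}\label{thm:steady}
Let $f=0$. Let $V,b,P\in L^\infty$ be real and tend to zero at infinity, with $P\ge0$. Assume that $0<\gamma<\gamma_*$ and that $\gamma$ is not the imaginary part of an eigenvalue of $H$. Then there exist $\mu\in\R$, $\eps>0$ and $\varphi\in H^2\setminus\{0\}$, with $e^{\eps|x|}\varphi\in L^2$, such that
$$
u=e^{-i\mu t}\varphi,\qquad n=\frac{P}{\beta+\kappa|\varphi|^2}
$$
solves \eqref{eq:sys}. The excluded values of $\gamma$ in $(0,\gamma_*)$ can accumulate only at $0$.

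If $d=2$ and $V,b,P$ are radial, then for each $\ell\in\mathbb Z$ the same holds within the class of functions $e^{i\ell\arg x}\phi(|x|)$, with $H$ replaced by its restriction to this class.
\end{thm}

In Appendix \ref{app} we show that $\gamma<\gamma_*$ for every sufficiently strong pump with a unique non-degenerate maximum, such as a Gaussian. For radial coefficients this holds for each vortex charge $\ell$. For such pumps, the range of $\gamma$ in Theorem \ref{thm:steady} is optimal to leading order.

Theorem \ref{thm:main} is a nonlinear statement. If $P=n=f=0$, $\sigma=0$ and $\gamma<\gamma_*$, the equation without its cubic term has exponentially growing solutions. The cubic term does not even appear in the mass law. It stops the growth by expelling the condensate from the pumped region.

Let us describe the proofs. The local theory is given in \S\ref{s:prelim}. In \S\ref{s:energy}, we first add a multiple of $\int|\nabla n|^2$ to the energy. The rate equation dissipates $\int|u|^2|\nabla n|^2$, which is the quantity needed to control the coupling. Up to the mass, the growth of the resulting energy is then bounded by the local energy
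\begin{equation}\label{eq:Lambda}
\Lambda:=\int\langle x\rangle^{-3}\big(|\nabla u|^2+|u|^4\big)\,dx ,
\end{equation}
which is the positive term in the Morawetz identity \cite{LinS} with weight $\langle x\rangle$. The use of this identity to bound a non-monotone energy is due to \cite{LS1}. We implement it as in \cite{LS2}, by subtracting a large multiple of the Morawetz functional from the energy. The errors so created are of the size of the mass, which in our case is not known to be bounded. The argument closes because the mass is produced only at the rate $\Lambda^{1/2}$. We may therefore add an arbitrarily large multiple of the mass to the functional without losing the dissipation $\Lambda$.

In \S\ref{s:attr}, tail estimates in the manner of \cite{BW} and local smoothing show that $S(T)$ is a contraction on an absorbing set, up to a compact seminorm. Compactness and finite dimension then follow from a covering argument of the type used in \cite{MP,CL}.

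In \S\ref{s:steady}, the stationary form of the same estimates bounds both the mass and the frequency of solutions of a nonlinear eigenvalue problem with a complex eigenvalue. We conclude by a continuation argument in the spirit of Rabinowitz \cite{Ra} and Ize \cite{Iz}. On a complex projective space every unstable linear mode has index $+1$, so these modes cannot cancel each other.

Several questions are not addressed here. We do not determine the stability of the steady states, nor whether they exist at the exceptional values of $\gamma$. Our proofs also use that waves leave the pumped region and are absorbed outside it. They do not cover a uniform pump, a harmonic trap, or the case $\gamma=0$.

\subsection*{Notations}
Integrals and function spaces are over $\R^d$ unless a domain is indicated. We set $B_R:=\{|x|<R\}$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, $\langle v,w\rangle:=\int v\bar w$, and $\|v\|_{Y(O)}:=\|v\|_{H^1(O)}+\|v\|_{L^\infty(O)}$ for an open set $O$. The positive constants $c$, $C$, and those implicit in $\lesssim$, depend only on $d$ and on the coefficients of \eqref{eq:sys}. Any further dependence is shown by a subscript.

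\section{Preliminaries}\label{s:prelim}

We assume \eqref{eq:ass} in \S\ref{s:prelim}--\S\ref{s:attr}.

\subsection{Linear estimates}
Let $X([s,t]):=C([s,t],H^1)\cap L^2([s,t],W^{1,6})$. We use the Strichartz estimates, including the endpoint when $d=3$ \cite{KT}, and the local smoothing effect \cite{CS,Sj,Ve}. Together with the Duhamel formula and Minkowski's inequality, they give the following.

\begin{prop}\label{prop:lin}
If $\partial_tv=(i\Delta-\gamma)v+g$ on $[0,T]$, then
$$
\|v\|_{X([0,T])}+\|v\|_{L^2([0,T],H^{3/2}(B_R))}\lesssim_{T,R}\|v(0)\|_{H^1}+\|g\|_{L^1([0,T],H^1)},
$$
with a constant which is non-decreasing in $T$.
\end{prop}

Since $d\le3$, the Gagliardo--Nirenberg and Sobolev inequalities give
\begin{equation}\label{eq:GN}
\|v\|_{L^\infty}^2\lesssim\|v\|_{H^1}\|v\|_{W^{1,6}},\qquad
\|v\|_{L^\infty}\lesssim\|v\|_{L^2}^{1-\theta}\|\nabla v\|_{L^6}^{\theta},\quad\theta:=\frac{3d}{2d+6}<1 .
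\end{equation}
In particular, $X([s,t])\hookrightarrow L^4([s,t],Y)$.

\subsection{Local well-posedness}
We write \eqref{eq:sys} as
$$
\partial_tu=(i\Delta-\gamma)u+F(u,n),\qquad\partial_tn=-\beta n+G(u,n),
$$
where
$$
F:=-(\sigma+i)|u|^2u+qu-if,\qquad q:=b-iV+(1-i\lambda)n,\qquad G:=P-\kappa|u|^2n .
$$
Consider two pairs $U_j=(u_j,n_j)$, $j=1,2$, with $\|U_j\|\le A$ and $u_j\in L^\infty$. Set
\begin{equation}\label{eq:not}
\begin{gathered}
w:=u_1-u_2,\qquad m:=n_1-n_2,\qquad\omega:=1+\|u_1\|_{L^\infty}+\|u_2\|_{L^\infty},\\
\tau(O):=\|V\|_{W^{1,\infty}(O)}+\|b\|_{W^{1,\infty}(O)}+\sum_{j=1,2}\big(\|u_j\|_{L^\infty(O)}+\|n_j\|_{Y(O)}\big).
\end{gathered}
\end{equation}
By the Leibniz rule,
$$
\|v_1v_2\|_{H^1(O)}\lesssim\|v_1\|_{H^1(O)}\|v_2\|_{L^\infty(O)}+\|v_1\|_{L^\infty(O)}\|v_2\|_{H^1(O)} .
$$
Hence, uniformly in the open set $O$,
\begin{align}
\|F(u_1,n_2)-F(U_2)\|_{H^1(O)}+\|G(u_1,n_2)-G(U_2)\|_{Y(O)}&\lesssim_A\omega\,\tau(O)\|w\|_{Y(O)},\label{eq:diffu}\\
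\|F(U_1)-F(u_1,n_2)\|_{H^1}+\|G(U_1)-G(u_1,n_2)\|_{Y}&\lesssim_A\omega^2\|m\|_Y .\label{eq:diffn}
\end{align}
Note also that $\tau(O)\lesssim_A\omega$.

\begin{prop}\label{prop:lwp}
For every $A>0$ there is $T>0$ such that, for all data in $\mathcal H$ of norm at most $A$, \eqref{eq:sys} has a unique solution in $X([0,T])\times C([0,T],Y)$. The solution map is bounded and Lipschitz on this set of data. As long as the solution exists,
\begin{equation}\label{eq:nbound}
0\le n(t)\le e^{-\beta t}n_0+P/\beta .
\end{equation}
\end{prop}

\begin{proof}
Let $T\le1$. On a bounded subset of $X([0,T])\times C([0,T],Y)$, the function $\omega$ is bounded in $L^4(0,T)$. By H\"older's inequality, the time integrals of the right-hand sides of \eqref{eq:diffu} and \eqref{eq:diffn} are at most a constant times
$$
T^{1/4}\Big(\|w\|_{X([0,T])}+\sup_{[0,T]}\|m\|_Y\Big).
$$
Moreover, $F(0,0)\in H^1$ and $G(0,0)\in Y$. By Proposition \ref{prop:lin}, the Duhamel map is a contraction on a ball of radius $C(A+1)$ if $T$ is small. The same estimates give uniqueness and Lipschitz dependence. Finally, with
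\begin{equation}\label{eq:est}
e_{s,t}:=\exp\Big(-\beta(t-s)-\kappa\int_s^t|u(t')|^2dt'\Big),
\end{equation}
we have $n(t)=e_{0,t}n_0+\int_0^te_{s,t}P\,ds$, which gives \eqref{eq:nbound}.
\end{proof}

A solution is therefore global unless its norm in $\mathcal H$ blows up in finite time. Iterating the proposition also shows that two solutions with $\sup_{t\ge0}\|U_j(t)\|\le A$ satisfy
\begin{gather}
\sup_{t\ge0}\big(\|u_j\|_{X([t,t+1])}+\|\omega\|_{L^4(t,t+1)}\big)\lesssim_A1,\label{eq:unifX}\\
\|w\|_{X([0,T])}+\sup_{[0,T]}\|m\|_Y+\|F(U_1)-F(U_2)\|_{L^1([0,T],H^1)}\lesssim_{A,T}\|U_1(0)-U_2(0)\|.\label{eq:lip}
\end{gather}

\section{Uniform bound on the energy}\label{s:energy}

This section is devoted to the following statement, which contains the first part of Theorem \ref{thm:main}.

\begin{prop}\label{prop:abs}
Every solution with data in $\mathcal H$ is global for positive times. There is $R_*>0$ such that, for every bounded set $\mathcal B\subset\mathcal H$, the set $\bigcup_{t\ge0}S(t)\mathcal B$ is bounded and $S(t)\mathcal B\subset\{\|U\|\le R_*\}$ for all large $t$.
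\end{prop}

The identities we need are collected in \S\ref{ss:laws} and \S\ref{ss:mor}, and combined in \S\ref{ss:proof}. We write $\rho:=|u|^2$ and
$$
K:=\int|\nabla u|^2,\quad N:=\int\rho^2,\quad\Theta:=\int\rho|\nabla u|^2,\quad Z:=\int|\nabla n|^2,\quad Q:=\int\rho|\nabla n|^2 .
$$
Thus $E=K+N/2$. The functions $\Theta$ and $Q$ are locally integrable in time, because $u\in L^4_{\rm loc}L^\infty$.

\subsection{Mass, energy and reservoir laws}\label{ss:laws}

\begin{lem}\label{lem:laws}
Along any solution, $M$, $E$ and $Z$ are locally absolutely continuous, and
\begin{align}
M'={}&-2\gamma M-2\sigma N+2\int(n+b)\rho+2\Im\int\bar uf,\label{eq:M}\\
E'={}&-2\gamma(K+N)-2\sigma\Theta-\sigma\int\big(|\nabla\rho|^2+2\rho^3\big)+2\int(n+b)\big(|\nabla u|^2+\rho^2\big)\label{eq:E}\\
&+2\Re\int u\nabla\bar u\cdot\nabla q+2\Im\int\big(\nabla\bar u\cdot\nabla f+\rho\bar uf\big),\notag\\
Z'={}&-2\beta Z-2\kappa Q+2\int\nabla P\cdot\nabla n-2\kappa\int n\nabla\rho\cdot\nabla n .\label{eq:Z}
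\end{align}
\end{lem}

\begin{proof}
Write
\begin{equation}\label{eq:h}
\partial_tu=i(\Delta u-\rho u)+h,\qquad h:=(q-\gamma-\sigma\rho)u-if .
\end{equation}
The first term conserves mass and energy, so
$$
M'=2\Re\int\bar uh,\qquad E'=2\Re\int\big(\nabla\bar u\cdot\nabla h+\rho\bar uh\big).
$$
Since $\Re q=n+b$ and $\Re(\nabla\bar u\cdot\nabla(\rho u))=\rho|\nabla u|^2+\frac12|\nabla\rho|^2$, we obtain \eqref{eq:M} and \eqref{eq:E}. To justify the computation, mollify the equation in $x$. The mollified solution $u_\delta$ converges to $u$ in $X([0,T])$, hence in $L^4Y$. Therefore $|u_\delta|^2u_\delta$ and the mollifications of $\rho u$ and $h$ converge in $L^1H^1$, which is enough to pass to the limit.

Finally, $n\in W^{1,1}([0,T],H^1)$ and
\begin{equation}\label{eq:gradn}
\partial_t\nabla n+(\beta+\kappa\rho)\nabla n=\nabla P-\kappa n\nabla\rho .
\end{equation}
Pairing with $2\nabla n$ gives \eqref{eq:Z}.
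\end{proof}

\subsection{A Morawetz identity}\label{ss:mor}
Let $\chi(x):=\langle x\rangle$. Its derivatives of order one to four are bounded, and
\begin{equation}\label{eq:chi}
|\nabla\chi|\le1,\qquad D^2\chi\ge\langle x\rangle^{-3}\operatorname{Id},\qquad\Delta\chi\ge\langle x\rangle^{-3}.
\end{equation}

\begin{lem}\label{lem:mor}
The functional $I:=\Im\int\bar u\nabla u\cdot\nabla\chi$ satisfies $|I|\le(MK)^{1/2}$. It is locally absolutely continuous, and
\begin{align*}
I'={}&\int\Big(2D^2\chi\nabla u\cdot\nabla\bar u+\frac12\Delta\chi\,\rho^2-\frac12\Delta^2\chi\,\rho\Big)+2\int(n+b-\gamma-\sigma\rho)\Im(\bar u\nabla u)\cdot\nabla\chi\\
&-\int\rho\nabla(V+\lambda n)\cdot\nabla\chi+\Re\int(\bar f\nabla u-\bar u\nabla f)\cdot\nabla\chi .
\end{align*}
\end{lem}

\begin{proof}
By \eqref{eq:h},
$$
\partial_t\Im(\bar u\nabla u)=-2\operatorname{div}\Re(\nabla u\otimes\nabla\bar u)+\frac12\nabla\Delta\rho-\frac12\nabla\rho^2+\Im(\bar h\nabla u+\bar u\nabla h).
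$$
With $p:=q-\gamma-\sigma\rho$, the last term equals
$$
2\Re p\,\Im(\bar u\nabla u)+\rho\nabla\Im p+\Re(\bar f\nabla u-\bar u\nabla f).
$$
We integrate against $\nabla\chi$. The mollification used in Lemma \ref{lem:laws} justifies the computation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:abs}}\label{ss:proof}

\begin{proof}
\textbf{Step 1 -- The coupled energy and global existence.}
By the Cauchy--Schwarz and Young inequalities,
$$
2\Big|\int u\nabla\bar u\cdot\nabla q\Big|\le CK^{1/2}\big(M^{1/2}+Q^{1/2}\big)\le\frac\gamma2K+C_1(M+Q).
$$
As $f\in H^1\subset L^4$, the terms containing $f$ in \eqref{eq:E} are at most $C(K^{1/2}+N^{3/4})\le\frac\gamma2(K+N)+C$. Hence
$$
E'\le-\gamma(K+N)-2\sigma\Theta+2\int(n+|b|)\big(|\nabla u|^2+\rho^2\big)+C_1Q+C(M+1).
$$
In \eqref{eq:Z}, we use $2|n\nabla\rho\cdot\nabla n|\le\rho|\nabla n|^2+4n^2|\nabla u|^2$ and obtain
$$
Z'\le-\beta Z-\kappa Q+4\kappa\int n^2|\nabla u|^2+C .
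$$
Set $A_1:=\max(1,(C_1+1)/\kappa)$ and $\mathcal E:=E+A_1Z$. For some constant $C_0\ge2$,
\begin{equation}\label{eq:calE}
\begin{aligned}
\mathcal E'\le{}&-\gamma(K+N)-\beta Z-Q-2\sigma\Theta\\
&+C_0\int\big(|b|+n+n^2\big)\big(|\nabla u|^2+\rho^2\big)+C(M+1).
\end{aligned}
\end{equation}
None of these constants depends on the solution.

If the data have norm at most $A$, then $\|n(t)\|_{L^2\cap L^\infty}\lesssim_A1$ by \eqref{eq:nbound}. Thus \eqref{eq:M} and \eqref{eq:calE} give
$$
(M+\mathcal E)'\lesssim_AM+\mathcal E+1 .
$$
By Gronwall's lemma, the solution is global and
\begin{equation}\label{eq:expo}
\|(u,n)(t)\|\le C_Ae^{C_At}.
\end{equation}

\textbf{Step 2 -- Three inequalities for large times.}
Let $\delta:=\min(\frac12,\frac{\gamma}{10C_0})$. Choose $R_0$ such that $|b|\le\delta$ and $P/\beta\le\delta$ on $\Omega_{R_0}$, and $t_0\ge0$ such that $Ae^{-\beta t_0}\le\delta$. By \eqref{eq:nbound}, for $t\ge t_0$,
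$$
n\le1+\|P\|_{L^\infty}/\beta\ \text{ on }\R^d,\qquad C_0\big(|b|+n+n^2\big)\le5C_0\delta\le\frac\gamma2\ \text{ on }\Omega_{R_0}.
$$
From now on $t\ge t_0$, and all constants are independent of $A$. Let $\Lambda$ be as in \eqref{eq:Lambda}, and set
$$
\mathcal D:=K+N+Z+Q+\sigma\Theta .
$$
Splitting the integral in \eqref{eq:calE} between $B_{R_0}$ and $\Omega_{R_0}$, we get
\begin{equation}\label{eq:one}
\mathcal E'\le-c_2\mathcal D+C_2(\Lambda+M+1)
\end{equation}
for some $c_2,C_2>0$. We split \eqref{eq:M} in the same way. Since $\int_{B_{R_0}}\rho\lesssim\Lambda^{1/2}$ and $2|\int\bar uf|\le\frac\gamma2M+C$,
\begin{equation}\label{eq:two}
M'\le-\gamma M-2\sigma N+C\big(\Lambda^{1/2}+1\big).
\end{equation}
In Lemma \ref{lem:mor}, we use \eqref{eq:chi} together with
$$
\sigma\int\rho|u||\nabla u|\le(\sigma N)^{1/2}(\sigma\Theta)^{1/2},\qquad\int\rho|\nabla n|\le(MQ)^{1/2}.
$$
This gives
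$$
I'\ge\frac12\Lambda-C\Big(M+(MK)^{1/2}+(\sigma N)^{1/2}(\sigma\Theta)^{1/2}+(MQ)^{1/2}+K^{1/2}+M^{1/2}\Big).
$$
Hence, for every $\eps>0$,
\begin{equation}\label{eq:three}
I'\ge\frac12\Lambda-\eps\mathcal D-C_\eps(M+\sigma N+1).
\end{equation}

\textbf{Step 3 -- Conclusion.}
Fix first $A_2:=2(C_2+1)$, then $\eps:=c_2/(2A_2)$. By \eqref{eq:one} and \eqref{eq:three}, there is $C_3>0$ such that
$$
(\mathcal E-A_2I)'\le-\frac{c_2}2\mathcal D-\Lambda+C_3(M+\sigma N+1).
$$
Next, fix $A_3:=\max\big((C_3+1)/\gamma,\,C_3/2,\,A_2^2\big)$ and define
$$
\mathcal L:=\mathcal E-A_2I+A_3M .
$$
Since $A_2|I|\le\frac12K+\frac12A_2^2M$, the functional $\mathcal L$ is comparable to $M+K+N+Z$. By \eqref{eq:two},
$$
\mathcal L'\le-\frac{c_2}2\mathcal D-M-\Lambda+C\Lambda^{1/2}+C\le-c\mathcal L+C .
$$
It follows that $\mathcal L(t)\le e^{-c(t-t_0)}\mathcal L(t_0)+C$ for $t\ge t_0$. Estimate \eqref{eq:expo} bounds the solution on $[0,t_0]$, and in particular $\mathcal L(t_0)$, in terms of $A$. Estimate \eqref{eq:nbound} controls $n$ in $L^2\cap L^\infty$. The proposition follows.
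\end{proof}

\section{The global attractor}\label{s:attr}

By Proposition \ref{prop:abs}, the set
$$
\mathcal B_0:=\bigcup_{t\ge0}S(t)\{U\in\mathcal H:\ \|U\|\le R_*\}
$$
is bounded and positively invariant, and it absorbs every bounded set. In this section all solutions start in $\mathcal B_0$, so \eqref{eq:unifX} and \eqref{eq:lip} hold uniformly. We set $\nu:=\frac12\min(\beta,\gamma)$.

\subsection{Estimates at spatial infinity}

\begin{lem}\label{lem:tail}
There is a function $\eta$, with $\eta(R)\to0$ as $R\to\infty$, such that for all $t\ge0$ and $R\ge1$,
$$
\int_t^{t+1}\|u(s)\|_{L^\infty(\Omega_R)}^2ds\lesssim\big(e^{-\nu t}+\eta(R)\big)^{1-\theta},\qquad\|n(t)\|_{Y(\Omega_R)}\lesssim e^{-\nu t}+\eta(R).
$$
\end{lem}

\begin{proof}
We take
$$
\eta(R):=R^{-1}+\|b\|_{L^\infty(\Omega_{R/2})}+\|P\|_{Y(\Omega_{R/2})}+\|f\|_{L^2(\Omega_{R/2})}.
$$
Let $0\le\zeta_R\le1$ be smooth, equal to $0$ on $B_{R/2}$ and to $1$ on $\Omega_R$, with $|\nabla\zeta_R|\lesssim1/R$. By \eqref{eq:nbound}, the exterior mass $M_R:=\int\zeta_R^2\rho$ satisfies
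\begin{align*}
M_R'&=2\int\nabla(\zeta_R^2)\cdot\Im(\bar u\nabla u)+2\int\zeta_R^2\big((n+b-\gamma-\sigma\rho)\rho+\Im(\bar uf)\big)\\
&\le-2\gamma M_R+C\big(e^{-\beta t}+\eta(R)\big).
\end{align*}
Thus $M_R(t)\lesssim e^{-\nu t}+\eta(R)$. The first estimate follows from \eqref{eq:unifX} and the second inequality in \eqref{eq:GN}, applied to $\zeta_Ru$.

The bound on $n$ in $L^2\cap L^\infty(\Omega_R)$ follows from \eqref{eq:nbound}. For the gradient, \eqref{eq:gradn} and \eqref{eq:nbound} give
$$
\|\nabla n(t)\|_{L^2(\Omega_R)}\lesssim e^{-\beta t}+\eta(R)+\int_0^te^{-\beta(t-s)}\big(e^{-\beta s}+\eta(R)\big)\|u(s)\|_{L^\infty}\,ds .
$$
By \eqref{eq:unifX}, the right-hand side is $\lesssim(1+t)e^{-\beta t}+\eta(R)$.
\end{proof}

\subsection{Contraction up to a local term}

\begin{lem}\label{lem:squeeze}
There exist $T,t_1,R,C_*>0$ such that, for all $U_1,U_2\in\mathcal B_1:=S(t_1)\mathcal B_0$, the corresponding solutions satisfy
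\begin{equation}\label{eq:squeeze}
\|S(T)U_1-S(T)U_2\|\le\frac14\|U_1-U_2\|+C_*\|u_1-u_2\|_{L^2([0,T],Y(B_R))}.
\end{equation}
\end{lem}

\begin{proof}
We use the notation \eqref{eq:not} along the two solutions, and set $\delta_0:=\|U_1-U_2\|$. Then
$$
\partial_tw=(i\Delta-\gamma)w+(1-i\lambda)u_1m+g_1,\qquad\partial_tm=-(\beta+\kappa|u_1|^2)m+g_2,
$$
where $g_1:=F(u_1,n_2)-F(u_2,n_2)$ and $g_2:=G(u_1,n_2)-G(u_2,n_2)$. Let
$$
J:=\int_0^T\big(\|g_1\|_{H^1}+\|g_2\|_Y\big)\,dt .
$$
By \eqref{eq:unifX}, the function \eqref{eq:est} associated with $u_1$ satisfies
$$
\|e_{s,t}\|_{L^\infty}+\|\nabla e_{s,t}\|_{L^2}\lesssim(1+t-s)e^{-\beta(t-s)}\lesssim e^{-\nu(t-s)}.
$$
The same bound holds for the norm of multiplication by $e_{s,t}$ on $Y$. Hence $\|m(t)\|_Y\lesssim e^{-\nu t}\delta_0+J$ on $[0,T]$. Since $\|u_1m\|_{H^1}\lesssim\omega\|m\|_Y$, the Duhamel formula gives
$$
\|w(T)\|_{H^1}\lesssim e^{-\gamma T}\delta_0+J+\int_0^Te^{-\gamma(T-t)}\omega(t)\big(e^{-\nu t}\delta_0+J\big)\,dt .
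$$
Using \eqref{eq:unifX} and $\nu<\gamma$, we find a constant $C_4$, independent of $T$ and $t_1$, such that
$$
\|S(T)U_1-S(T)U_2\|\le C_4\big(e^{-\nu T}\delta_0+J\big).
$$
We fix $T$ such that $C_4e^{-\nu T}\le\frac18$.

We now apply \eqref{eq:diffu} on $B_R$ and on $\Omega_R$. By H\"older's inequality, \eqref{eq:unifX} and \eqref{eq:lip},
\begin{align*}
J&\lesssim\|\omega\|_{L^4(0,T)}^2\|w\|_{L^2([0,T],Y(B_R))}+\|\omega\|_{L^4(0,T)}\|\tau(\Omega_R)\|_{L^2(0,T)}\|w\|_{L^4([0,T],Y)}\\
&\lesssim_T\|w\|_{L^2([0,T],Y(B_R))}+\|\tau(\Omega_R)\|_{L^2(0,T)}\,\delta_0,
\end{align*}
with constants independent of $R$ and $t_1$. By \eqref{eq:ass} and Lemma \ref{lem:tail}, $\|\tau(\Omega_R)\|_{L^2(0,T)}$ tends to zero as $t_1,R\to\infty$, uniformly for data in $S(t_1)\mathcal B_0$. It remains to choose $t_1$ and $R$ so large that this term contributes at most $\delta_0/8$ to $C_4J$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

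\begin{proof}
Keep $T$, $R$ and $\mathcal B_1$ as in Lemma \ref{lem:squeeze}. Like $\mathcal B_0$, the set $\mathcal B_1$ is bounded, positively invariant and absorbing. Consider the Banach space
$$
\mathcal Z:=\big\{v\in L^2([0,T],H^{3/2}\cap W^{1,6}(B_R)):\ \partial_tv\in L^2([0,T],H^{-1}(B_R))\big\}.
$$
The space $H^{3/2}\cap W^{1,6}(B_R)$ embeds compactly in $Y(B_R)$, which embeds continuously in $H^{-1}(B_R)$. By the Aubin--Lions lemma \cite[Corollary 4]{Si}, $\mathcal Z$ embeds compactly in $L^2([0,T],Y(B_R))$. Moreover,
\begin{equation}\label{eq:lipZ}
\|u_1-u_2\|_{\mathcal Z}\lesssim\|U_1-U_2\|\qquad\text{for }U_1,U_2\in\mathcal B_1 .
\end{equation}
This follows from Proposition \ref{prop:lin} and \eqref{eq:lip}, since the equation and the embedding $H^1\subset L^6$ give $\|\partial_tw\|_{H^{-1}}\lesssim\|w\|_{H^1}+\|m\|_{L^\infty}$.

By \eqref{eq:lipZ} and the compact embedding, there is an integer $k_0$ with the following property. For every $\delta>0$, every subset of $\mathcal B_1$ of diameter at most $\delta$ is a union of $k_0$ sets on each of which the last term of \eqref{eq:squeeze} is at most $\delta/4$. The images of these sets under $S(T)$ lie in $\mathcal B_1$ and have diameter at most $\delta/2$. By induction,
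\begin{equation}\label{eq:cover}
S(jT)\mathcal B_1\text{ is a union of }k_0^{\,j}\text{ sets of diameter at most }2^{-j}\operatorname{diam}\mathcal B_1 .
\end{equation}

Let $(U_l)$ be bounded in $\mathcal H$ and $t_l\to\infty$. For each $j$, all but finitely many of the points $S(t_l)U_l$ lie in $S(jT)\mathcal B_1$. By \eqref{eq:cover} this sequence is totally bounded, so it has a convergent subsequence. A semigroup of continuous maps on a complete metric space which has this property and a bounded absorbing set has a global attractor $\mathcal A$ \cite[Chapter I, \S1]{Te}. Since $\mathcal A$ is bounded and invariant, it is contained in $S(jT)\mathcal B_1$ for every $j$. By \eqref{eq:cover}, its fractal dimension is at most $\log_2k_0$.
\end{proof}

\section{Steady condensates}\label{s:steady}

We now work under the assumptions of Theorem \ref{thm:steady}. Set
$$
W(x,s):=V(x)+ib(x)+\frac{(\lambda+i)P(x)}{\beta+\kappa s},\qquad s\ge0 .
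$$
This function is bounded and continuous in $s$, and it tends to zero as $|x|\to\infty$, uniformly in $s$. For $r\ge0$ and $z\in\mathbb C$, consider the problem
\begin{equation}\label{eq:eig}
-\Delta\psi+W(x,r|\psi|^2)\psi+(1-i\sigma)r|\psi|^2\psi=z\psi,\qquad\psi\in H^1,\quad\|\psi\|_{L^2}=1 .
\end{equation}
Since $|\psi|^2\psi\in L^2$, its solutions belong to $H^2\subset L^\infty$. For $r=0$ it is the eigenvalue problem for $H$. A solution with $r>0$ and $z=\mu+i\gamma$ gives the steady state $\varphi=\sqrt r\,\psi$.

\subsection{A priori bounds}

\begin{lem}\label{lem:apriori}
For every $\gamma>0$ there is $L>\gamma$ such that every solution of \eqref{eq:eig} with $r\ge0$ and $\Im z\ge\gamma$ satisfies $r+|z|<L$.
\end{lem}

\begin{proof}
In this proof, we write
$$
K:=\int|\nabla\psi|^2,\quad N:=r\int|\psi|^4,\quad\Theta:=r\int|\psi|^2|\nabla\psi|^2,\quad\Lambda:=\int\frac{|\nabla\psi|^2+r|\psi|^4}{\langle x\rangle^{3}} .
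$$
Pairing \eqref{eq:eig} with $\psi$ gives
\begin{equation}\label{eq:reim}
\Im z+\sigma N=\int\Im W\,|\psi|^2,\qquad\Re z=K+N+\int\Re W\,|\psi|^2 .
\end{equation}
In particular, $\Im z+\sigma N\lesssim1$. Choose $R_0$ such that $|W|\le\gamma/2$ for $|x|>R_0$. The first identity then implies
\begin{equation}\label{eq:locmass}
\int_{B_{R_0}}|\psi|^2\ge c .
\end{equation}
By the Cauchy--Schwarz inequality, $r\lesssim N$. It is therefore enough to bound $K+N$.

Pair \eqref{eq:eig} with $r|\psi|^2\psi$ and take the real part. This gives $\Theta\le(\Re z+C)N$, hence
\begin{equation}\label{eq:theta}
\sigma\Theta\lesssim1+K+N .
\end{equation}
The real part of the pairing with $\langle x\rangle^{-3}\psi$ is
$$
\Re z\int\langle x\rangle^{-3}|\psi|^2=\Lambda+\int\Big(\langle x\rangle^{-3}\Re W-\frac12\Delta\langle x\rangle^{-3}\Big)|\psi|^2\le\Lambda+C .
$$
By \eqref{eq:locmass} and \eqref{eq:reim}, it follows that
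\begin{equation}\label{eq:KN}
K+N\lesssim1+\Lambda .
\end{equation}

Finally, take the real part of the pairing with $\nabla\chi\cdot\nabla\psi+\frac12\Delta\chi\,\psi$. The operator $\nabla\chi\cdot\nabla+\frac12\Delta\chi$ is skew-symmetric, so $\Re z$ does not contribute. The terms $-\Delta\psi+r|\psi|^2\psi$ contribute
$$
\int\Big(D^2\chi\nabla\psi\cdot\nabla\bar\psi+\frac r4\Delta\chi|\psi|^4-\frac14\Delta^2\chi|\psi|^2\Big)\ge\frac14\Lambda-C .
$$
The term $(W-i\Im z)\psi$ contributes $O((1+K)^{1/2})$. The contribution of $-i\sigma r|\psi|^2\psi$ is bounded by $\sigma r\int|\psi|^3|\nabla\psi|\le(\sigma N)^{1/2}(\sigma\Theta)^{1/2}$. By \eqref{eq:theta}, we conclude that $\Lambda\lesssim(1+K+N)^{1/2}$. Together with \eqref{eq:KN}, this bounds $K+N$.
\end{proof}

The case $r=0$ shows that $H$ has only finitely many eigenvalues in each half-plane $\{\Im z\ge\gamma\}$ with $\gamma>0$. This proves the assertion on the excluded values in Theorem \ref{thm:steady}.

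\subsection{Finite-dimensional approximation}
Let $(E_k)$ be an increasing sequence of finite-dimensional complex subspaces of $H^1$ whose union is dense. For $r\ge0$ and $\psi\in E_k$, define $\mathcal F_k(r,\psi)\in E_k$ by
$$
\langle\mathcal F_k(r,\psi),v\rangle=\int\nabla\psi\cdot\nabla\bar v+\big(W(x,r|\psi|^2)+(1-i\sigma)r|\psi|^2\big)\psi\bar v\qquad\text{for all }v\in E_k .
$$
The map $\mathcal F_k$ is continuous and commutes with multiplication by complex numbers of modulus one. The map $H_k:=\mathcal F_k(0,\cdot)$ is complex linear.

\begin{lem}\label{lem:comp}
Suppose that, along a sequence $k\to\infty$, we have $0\le r_k\to r$, $z_k\to z$ with $\Im z>0$, and
$$
\psi_k\in E_k,\qquad\|\psi_k\|_{L^2}=1,\qquad\|\mathcal F_k(r_k,\psi_k)-z_k\psi_k\|_{L^2}\to0 .
$$
Then \eqref{eq:eig} has a solution with parameters $(r,z)$.
\end{lem}

\begin{proof}
The identities \eqref{eq:reim} hold for $\psi_k$ up to $o(1)$, so $(\psi_k)$ is bounded in $H^1$. After extraction, it converges to some $\psi$ weakly in $H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere. Then $|\psi_k|^2\psi_k\rightharpoonup|\psi|^2\psi$ in $L^2$. By the decay of $W$, also $W(x,r_k|\psi_k|^2)\psi_k\to W(x,r|\psi|^2)\psi$ strongly in $L^2$. Thus $\psi$ solves the differential equation in \eqref{eq:eig}, and $\|\psi\|_{L^2}\le1$. Taking imaginary parts as in \eqref{eq:reim}, for $\psi_k$ and for $\psi$, we get
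$$
\Im z+\lim_k\sigma r_k\int|\psi_k|^4=\int\Im W(x,r|\psi|^2)|\psi|^2=\Im z\,\|\psi\|_{L^2}^2+\sigma r\int|\psi|^4 .
$$
Since $\Im z>0$, Fatou's lemma gives $\|\psi\|_{L^2}\ge1$.
\end{proof}

The following elementary fact will be used to follow eigenvalues under approximation.

\begin{lem}\label{lem:max}
Let $D\subset\mathbb C$ be bounded and open, and let $z_0\in D$. Let $T_k$ be closed operators on Hilbert spaces, with no spectrum in $\overline D$. If $\|(T_k-z_0)v_k\|\to0$ for some unit vectors $v_k$, then $\|(T_k-z_k)\psi_k\|\to0$ for some $z_k\in\partial D$ and some unit vectors $\psi_k$.
\end{lem}

\begin{proof}
By the maximum principle, $\max_{z\in\partial D}\|(T_k-z)^{-1}\|\ge\|(T_k-z_0)^{-1}\|\to\infty$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:steady}}

\begin{proof}
Suppose that \eqref{eq:eig} has no solution with $r>0$ and $\Im z=\gamma$. By assumption, it has none with $r=0$ and $\Im z=\gamma$ either.

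\textbf{Step 1 -- Reduction to finite dimension.}
Let $L$ be given by Lemma \ref{lem:apriori}, and set
$$
D:=\{z:\ |\Re z|<L,\ \gamma<\Im z<L\},\qquad\Gamma:=\big([0,L]\times\partial D\big)\cup\big(\{L\}\times\overline D\big).
$$
Then \eqref{eq:eig} has no solution with $(r,z)$ in the compact set $\Gamma$. By Lemma \ref{lem:comp}, for all large $k$,
\begin{equation}\label{eq:nosol}
\mathcal F_k(r,\psi)\ne z\psi\qquad\text{whenever }(r,z)\in\Gamma,\ \psi\in E_k,\ \|\psi\|_{L^2}=1 .
\end{equation}

We claim that $H_k$ has an eigenvalue in $D$ for all large $k$. Since $\gamma<\gamma_*$, Lemma \ref{lem:apriori} shows that $H$ has an eigenvalue $z_0\in D$. Let $\psi_0$ be a normalized eigenfunction, and let $v_k$ be its $H^1$-orthogonal projection on $E_k$. For $v\in E_k$,
$$
\langle(H_k-z_0)v_k,v\rangle=\int\big(W(x,0)-z_0-1\big)(v_k-\psi_0)\bar v .
$$
Hence $\|(H_k-z_0)v_k\|_{L^2}\to0$, while $\|v_k\|_{L^2}\to1$. If the claim failed along a subsequence, then by \eqref{eq:nosol} these $H_k$ would have no spectrum in $\overline D$. Lemmas \ref{lem:max} and \ref{lem:comp} would then give an eigenvalue of $H$ on $\partial D$, which is impossible. We fix $k$ for which both the claim and \eqref{eq:nosol} hold, with $\dim E_k\ge2$.

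\textbf{Step 2 -- Counting indices.}
We use the degree, or total Poincar\'e--Hopf index, of a continuous tangent vector field on an open subset of a manifold in which its zeros form a compact set; see \cite{FPS}. It satisfies excision and homotopy invariance. When all zeros are non-degenerate, it is the sum of the signs of the determinants of the linearizations. In particular, it vanishes when there is no zero.

For $\psi\in E_k$ with $\|\psi\|_{L^2}=1$, set
$$
z(r,\psi):=\langle\mathcal F_k(r,\psi),\psi\rangle,\qquad\xi_r(\psi):=\mathcal F_k(r,\psi)-z(r,\psi)\psi .
$$
Then $\langle\xi_r(\psi),\psi\rangle=0$. Under changes of phase, $z$ is invariant and $\xi_r$ is equivariant. Thus $\xi_r$ defines a continuous family of vector fields on the complex projective space $\mathbb P(E_k)$, whose zeros correspond to the solutions of $\mathcal F_k(r,\psi)=z\psi$. By \eqref{eq:nosol}, the zeros in the relatively open set
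$$
\mathcal O:=\{(r,[\psi])\in[0,L]\times\mathbb P(E_k):\ z(r,\psi)\in D\}
$$
form a compact set. By excision and homotopy invariance, the degree of $\xi_r$ on the slice of $\mathcal O$ at height $r$ is locally constant in $r$, hence constant. At $r=L$ it is zero, again by \eqref{eq:nosol}.

At $r=0$, the vector field is the one induced by the linear flow $\dot\psi=H_k\psi$. A small perturbation of the matrix $H_k$ changes neither the degree nor the number of eigenvalues in $D$, counted with multiplicity. We may therefore assume that the eigenvalues $z_j$ are simple, with eigenvectors $e_j$. The zeros are then the points $[e_j]$. In the chart $[e_j+\sum_{l\ne j}\zeta_le_l]$, the flow reads $\dot\zeta_l=(z_l-z_j)\zeta_l$. The real determinant of this linear field is $\prod_{l\ne j}|z_l-z_j|^2>0$. The degree thus equals the number of eigenvalues in $D$, which is at least one. This contradiction proves the existence of $\varphi$.

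\textbf{Step 3 -- Decay and symmetry.}
The function $\varphi$ solves $-\Delta\varphi+p\varphi=0$, where $p$ is bounded and $\Im p\le-\gamma/2$ outside a ball. For $0<\eps\le1$ and $l\ge1$, let $a:=\exp(\eps\min(|x|,l))$. Pairing with $a^2\varphi$ gives
$$
\Big|\int a^2\big(|\nabla\varphi|^2+p|\varphi|^2\big)\Big|\le2\eps\|a\varphi\|_{L^2}\|a\nabla\varphi\|_{L^2}.
$$
The real part yields $\|a\nabla\varphi\|_{L^2}\le C_\varphi\|a\varphi\|_{L^2}$. The imaginary part then yields
$$
\frac\gamma2\|a\varphi\|_{L^2}^2\le C_\varphi+C_\varphi\,\eps\|a\varphi\|_{L^2}^2,
$$
uniformly in $l$ and $\eps$. Taking $\eps$ small and letting $l\to\infty$, we get $e^{\eps|x|}\varphi\in L^2$.

If $d=2$ and the coefficients are radial, we choose the spaces $E_k$ in the class $e^{i\ell\arg x}\phi(|x|)$, with union dense in that class. The left-hand side of \eqref{eq:eig} preserves the class. It therefore suffices to test against functions of the class in Lemma \ref{lem:comp}, and the rest of the proof is unchanged.
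\end{proof}

\appendix

\section{Strong pumps}\label{app}

We check here the instability condition of Theorem \ref{thm:steady} for a concrete family of pumps. The functions $V$ and $b$ are fixed as in that theorem.

\begin{prop}
Let $P=\alpha P_0$, where $P_0\ge0$ is continuous and tends to zero at infinity. Assume that $P_0$ attains its maximum only at $0$, and is $C^2$ near $0$ with $D^2P_0(0)$ negative definite. Then
$$
\gamma_*=\frac{\alpha P_0(0)}{\beta}+O(\sqrt\alpha)\qquad\text{as }\alpha\to\infty .
$$
If $d=2$ and the coefficients are radial, the same holds in each class $e^{i\ell\arg x}\phi(|x|)$. On the other hand, there is no steady state as in Theorem \ref{thm:steady} when $\gamma>\alpha P_0(0)/\beta+\|b\|_{L^\infty}$.
\end{prop}

\begin{proof}
The last assertion and the upper bound on $\gamma_*$ follow from \eqref{eq:reim}. For the lower bound, let $\zeta:=-(\lambda+i)/\beta$. Under the change of variables $x=\alpha^{-1/4}y$, the operator $\alpha^{-1/2}(H+\alpha\zeta P_0(0))$ becomes
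$$
T_\alpha=-\Delta+\zeta p_\alpha+O_{L^\infty}(\alpha^{-1/2}),\qquad p_\alpha(y):=\alpha^{1/2}\big(P_0(0)-P_0(\alpha^{-1/4}y)\big).
$$
Uniformly in $\alpha$, we have $\min(|y|^2,\alpha^{1/2})\lesssim p_\alpha\lesssim|y|^2$. In suitable orthonormal coordinates, $p_\alpha$ converges locally uniformly to $p_\infty=\sum_ja_jy_j^2$, with $a_j>0$.

Let $T_\infty:=-\Delta+\zeta p_\infty$. Since $\Im\zeta\ne0$, its form, multiplied by a suitable complex number, is coercive on $\{\psi\in H^1:y\psi\in L^2\}$. Thus $T_\infty$ has compact resolvent. The Gaussian
$$
v(y):=\exp\Big(-\frac12\sum_j\sqrt{\zeta a_j}\,y_j^2\Big),\qquad\Re\sqrt{\zeta a_j}>0,
$$
is an eigenfunction, with eigenvalue $z_0=\sum_j\sqrt{\zeta a_j}$. By dominated convergence, $(T_\alpha-z_0)v\to0$ in $L^2$. Let $D$ be a disc centered at $z_0$ whose boundary contains no eigenvalue of $T_\infty$.

Suppose that $T_\alpha$ has no spectrum in $\overline D$ along a sequence $\alpha\to\infty$. Lemma \ref{lem:max} gives $z_\alpha\in\partial D$ and unit vectors $\psi_\alpha$ with $(T_\alpha-z_\alpha)\psi_\alpha\to0$. Pair this relation with $\psi_\alpha$. The imaginary part bounds $\int p_\alpha|\psi_\alpha|^2$, and the real part then bounds $\|\nabla\psi_\alpha\|_{L^2}$. A subsequence therefore converges strongly in $L^2$ to an eigenfunction of $T_\infty$ with eigenvalue on $\partial D$, which is impossible. Hence, for all large $\alpha$, the spectrum of $H$ contains a point $-\alpha\zeta P_0(0)+O(\sqrt\alpha)$. This is the required lower bound.

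In the radial case $a_1=a_2$, and the same proof applies in the class of charge $\ell$, with the eigenfunction $|y|^{|\ell|}e^{i\ell\arg y}v(y)$ and its eigenvalue in place of $v$ and $z_0$.
\end{proof}

\end{document}
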